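\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ex}{{\rm ex}}
\newcommand{\e}{{\rm e}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}
\title{The maximum number of copies of a sparse graph in a graph without a given spanning subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked how many Hamilton paths a nonhamiltonian graph of order $n$ can have, and Li and Zhan showed that the answer is $(n-2)!$ for $n\ge 6$. We replace the Hamilton path and the Hamilton cycle by sparse graphs $F$ and $H$ of order $n$. For wide classes of such pairs and large $n$, we prove that the maximum number of copies of $F$ in an $H$-free graph is attained by a graph whose missing edges all lie at one vertex or inside its neighborhood. This gives an exact theorem of Ore type when $H$ is triangle-free, and an asymptotic theorem of Erd\H{o}s--Stone type when every vertex of $H$ lies in a triangle. For Hamilton paths and $H$ of bounded degree, the maximum is exactly $\binom{\delta}{2}(n-2)!$ in the first case, where $\delta\ge2$ is the minimum degree of $H$. It is $\bigl(\frac{r-1}{2\e}+o(1)\bigr)(n-1)!$ in the second, where $r$ is the least chromatic number of a neighborhood in $H$.
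\end{abstract}

{\bf Key words.} Hamilton path; spanning subgraph; generalized Tur\'an number; extremal graph; Erd\H{o}s--Stone theorem

{\bf Mathematics Subject Classification.} 05C30, 05C35, 05C38, 05C45

\section{Introduction}

All graphs in this paper are finite and simple. The size, minimum degree and maximum degree of $G$ are $e(G)$, $\delta(G)$ and $\Delta(G)$. The path, cycle and complete graph on $k$ vertices are $P_k$, $C_k$ and $K_k$. We put $(n)_k=n(n-1)\cdots(n-k+1)$ and $(n)_0=1$, and $\e$ is the base of natural logarithms.

{\bf Notation 1.} Let $F$ and $H$ be graphs of order $n$. Write $\cN(F,G)$ for the number of subgraphs of $G$ isomorphic to $F$, and $\ex(n,F,H)$ for the maximum of $\cN(F,G)$ over all graphs $G$ of order $n$ with no subgraph isomorphic to $H$. Such a graph $G$ is {\it $H$-free}, and it is {\it extremal} if it attains the maximum. A graph $F$ of smaller order is brought to order $n$ by adding isolated vertices.

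{\bf Notation 2.} Let $L$ be a graph with at most $n-1$ vertices. Choose $|V(L)|$ vertices of $K_{n-1}$, delete edges among them so that they induce $L$, and join a new vertex, the {\it apex}, to exactly these vertices. The resulting graph is $K_n(L)$.

Thus $K_n(K_1)$ is a clique with a pendant edge. By theorems of Ore [13] and Bondy [4], it is the only nonhamiltonian graph of maximum size for $n\ge6$. This result has been extended in two directions. Li and Zhan [10] changed the graph being counted, and with $k=n$ they solved a problem posed by Erd\H{o}s in 1980.

{\bf Theorem 1.} (Li--Zhan) {\it For $n\ge6$ and $2\le k\le n$, the graph $K_n(K_1)$ is the only extremal graph for $\ex(n,P_k,C_n)$. In particular, $\ex(n,P_n,C_n)=(n-2)!$.}

Alon and Yuster [3] changed the forbidden graph.

{\bf Theorem 2.} (Alon--Yuster) {\it If $n$ is large and $H$ has order $n$, minimum degree $\delta\ge1$ and maximum degree at most $\sqrt n/200$, then $K_n(K_{\delta-1})$ has the maximum size among the $H$-free graphs of order $n$.}

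Both theorems are cases of the following problem.

{\bf Problem 1.} {\it Determine $\ex(n,F,H)$ for sparse graphs $F$ and $H$ of order $n$. In particular, how many Hamilton paths force a given spanning subgraph?}

The two theorems suggest that $K_n(K_{\delta-1})$ is always extremal. We shall see that this can be wrong by a factor of order $n$, and that the answer depends on the neighborhoods in $H$.

The {\it link} of a vertex is the subgraph induced by its neighbors. A vertex is {\it triangle-free} if its link has no edge. If $H$ has such vertices, then $\delta^*(H)$ is the least degree of one of them. We write $r(H)$ for the least chromatic number of a link of $H$. A graph $L$ is {\it admissible} if it contains no link of $H$ as a subgraph. In that case $K_n(L)$ is $H$-free, since no vertex of $H$ can be mapped to the apex.

The main theorem says that this obstruction is the best one.

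{\bf Theorem 3.} {\it For every positive integer $a$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $F$ and $H$ be graphs of order $n\ge n_0$ and maximum degree at most $n^{\varepsilon}$, with $e(F)\ge1$, $\delta(F)\le a$ and $\delta(H)\ge1$. Suppose that one of the following holds.
\begin{itemize}
\item[{\rm(A)}] Every link of $F$ has chromatic number less than $r(H)$.
\item[{\rm(B)}] $F$ has $j\ge1$ isolated vertices and at most $j\sqrt n$ leaves.
\item[{\rm(C)}] $H$ has $3\delta(F)+3$ triangle-free vertices at mutual distances at least $4$, and $\max\{1,\delta(F)\}<\delta^*(H)\le a$. Moreover, $F$ has an isolated vertex, or $F$ is triangle-free and has no component $K_2$.
\end{itemize}
Then every extremal graph is a spanning subgraph of $K_n(L)$ for some admissible $L$. Hence $\ex(n,F,H)$ is the maximum of $\cN(F,K_n(L))$ over admissible graphs $L$.}

When every vertex of $H$ lies in a triangle, we obtain a formula in which $H$ appears only through a chromatic number, as in the Erd\H{o}s--Stone theorem [5].

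{\bf Theorem 4.} {\it Fix $\Delta$. Let $F$ and $H$ have order $n$ and maximum degree at most $\Delta$. If $F$ is triangle-free and $r=r(H)\ge2$, then, with $0^0=1$,
$$
\frac{\ex(n,F,H)}{\cN(F,K_n)}=(1+o(1))\max_{0\le p\le1}\Biggl\{\exp\Bigl(-\frac{e(F)p^2}{r-1}\Bigr)\cdot\frac1n\sum_{x\in V(F)}p^{\deg_F(x)}\Biggr\}.
$$}

For example, let $r\ge2$ and let $H$ be a $K_{r+1}$-factor or the $r$th power of a Hamilton cycle, so that $r(H)=r$. The maximum numbers of Hamilton cycles and, for even $n$, of perfect matchings in an $H$-free graph are asymptotic to
$$
\frac{r-1}{2\e}\,(n-2)!\qquad\text{and}\qquad\sqrt{\frac{r-1}{\e n}}\;(n-1)!!
$$
respectively. Both are attained asymptotically by $K_n(L)$, where $L$ is the $(r-1)$-partite Tur\'an graph on about $\sqrt{(r-1)n}$ vertices.

When $H$ has no triangles, we obtain an exact result.

{\bf Theorem 5.} {\it For every $\delta\ge2$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $F$ and $H$ have order $n\ge n_0$ and maximum degree at most $n^\varepsilon$, where $e(F)\ge1$ and $H$ is triangle-free with $\delta(H)=\delta$. Suppose that $F$ has an isolated vertex, or that $F$ is triangle-free, has no component $K_2$ and satisfies $\delta(F)<\delta$. Then
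$$\ex(n,F,H)=\cN(F,K_n(K_{\delta-1})).$$
If $F$ is a tree on at most $n$ vertices, then $K_n(K_{\delta-1})$ is the only extremal graph.}

Without the condition $\delta(F)<\delta$, the graph $K_n(K_{\delta-1})$ contains no copy of $F$. Triangles in a spanning $F$ must also be restricted. Indeed, let $\delta=3$, and add to $K_{n-2}$ two adjacent vertices with the same two neighbors in $K_{n-2}$. This graph is $H$-free and has twice as many triangle factors as $K_n(K_2)$.

For paths we can treat every $H$ of bounded degree with $\delta(H)\ge2$.

{\bf Theorem 6.} {\it Fix $\Delta$, and let $H$ have order $n$, maximum degree at most $\Delta$ and minimum degree $\delta\ge2$.
\begin{itemize}
\item[{\rm(i)}] If every vertex of $H$ lies in a triangle, then
$$\ex(n,P_n,H)=\Bigl(\frac{r(H)-1}{2\e}+o(1)\Bigr)(n-1)!.$$
\item[{\rm(ii)}] Otherwise $\ex(n,P_n,H)=\Theta((n-2)!)$. If $H$ has two triangle-free vertices at distance at least $4$, then
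$$\ex(n,P_n,H)=\Bigl(\binom{\delta^*(H)}2+o(1)\Bigr)(n-2)!.$$
If in addition $\delta^*(H)=\delta$, then $\ex(n,P_n,H)=\binom\delta2(n-2)!$ for large $n$.
\item[{\rm(iii)}] There is $C=C(\Delta)$ such that, for $C\le k\le n-C$, the graph $K_n(K_{\delta-1})$ is the only extremal graph for $\ex(n,P_k,H)$.
\end{itemize}}

We do not determine the constant in (ii) when the triangle-free vertices are all within distance $3$ of each other.

The systematic study of $\ex(n,F,H)$ for fixed $F$ and $H$ began with Alon and Shikhelman [1]; see the survey [7]. For $H=C_n$, F\"uredi, Kostochka and Luo [6] proved results which show that $K_n(K_1)$ is extremal for every $F$ with between $3$ and $(n-3)/9$ vertices. Lin, Wang and You [11] proved this for all cycles of length less than $n$. Liu, Ning and Wang [12] treated graph parameters that are monotone under Kelmans operations. For large $n$, the case $H=C_n$ of Theorem 5 contains Theorem 1 and the formula of [11]. The results of [10, 11] also hold for small $n$, and Theorem 2 allows larger degrees than we do. Links were proposed as the obstruction to spanning hypergraphs by Glebov, Person and Weps [8]. Deleting the edges inside a neighborhood is a known obstruction in the resilience of random graphs [9].

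\section{Proof}

An {\it embedding} is an injective map that takes edges to edges. For graphs $F$ and $G$ of order $n$, let $\pi:V(F)\to V(G)$ be a uniformly random bijection, and put
$$t(F,G)=\Pr(\pi\text{ is an embedding})=\cN(F,G)/\cN(F,K_n).$$
A {\it non-edge} of $G$ is an edge of its complement $\overline G$. We write $N_G(x)$ and $N_G[x]$ for the open and closed neighborhoods of $x$, and $[d]=\{1,\dots,d\}$. By Tur\'an's theorem, a $K_q$-free graph on $w\ge2q$ vertices has at least $w^2/(4q)$ non-edges.

We begin with three general lemmas.

{\bf Lemma 7.} {\it If $F$ has a matching of size $\nu$ and $G$ has $m$ non-edges, then $t(F,G)\le\exp(-\nu m/(3n^2))$.}

{\bf Proof.} We may assume that $F$ consists of the matching and isolated vertices, and that $\nu m>0$. We use induction on $n$. Let $w$ have the maximum degree $\rho n$ in $\overline G$, so that $m\le\rho n^2/2$. Put $p=2\nu/n$ and $\lambda=\nu m/(3n^2)$.

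With probability $1-p$ the vertex $\pi^{-1}(w)$ is isolated. Deleting it and its image leaves $\nu$ edges of $F$ and $m-\rho n$ non-edges of $G$. With probability at most $p(1-\rho)$ it lies on an edge that is mapped to an edge. Deleting both ends and their images leaves $\nu-1$ edges and at least $m-2\rho n$ non-edges. Since $(\nu-1)(m-2\rho n)\ge\nu m-3\rho n^2/2$, induction gives
$$
\e^{\lambda}t(F,G)\le(1-p)\e^{p\rho/6}+p(1-\rho)\e^{\rho/2}\le(1-p)\Bigl(1+\frac{p\rho}3\Bigr)+p\Bigl(1-\frac\rho2\Bigr)\le1.
$$
\hfill$\Box$

The next proof is the switching argument of Sauer and Spencer [14]. The plan of first covering the vertices that have many non-neighbors is taken from [3].

{\bf Lemma 8.} {\it Let $G$ and $H$ have order $n>8\Delta$, where $\Delta\ge\Delta(H)\ge1$. Let $B$ be the set of vertices of degree more than $n/(4\Delta)$ in $\overline G$. Let $\psi$ be an embedding of $H[X]$ in $G$ such that $|X|\le n/4$, $B\subseteq\psi(X)$, and $N_H(x)\subseteq X$ whenever $\psi(x)\in B$. Then $G$ contains $H$.}

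{\bf Proof.} Extend $\psi$ to a bijection that maps as few edges as possible to non-edges. Suppose that some edge is mapped to a non-edge. It has an end $x\notin X$, and $\psi(N_H[x])$ avoids $B$. We seek $z\notin X$ such that $\psi(z)$ is adjacent to all of $\psi(N_H(x))$, and $\psi(x)$ is adjacent to all of $\psi(N_H(z))$. Each of these two requirements excludes at most $\Delta(n/(4\Delta)+1)$ vertices. As $3n/4+2\Delta<n$, such a vertex $z$ exists, and necessarily $z\notin N_H[x]$. After the images of $x$ and $z$ are exchanged, all edges at $x$ and $z$ are mapped to edges. This contradicts minimality. \hfill$\Box$

In case (C) we must exclude a vertex of degree $d>b$ of which no $b+1$ neighbors have a large common neighborhood. The following inequalities measure the cost of this obstruction.

{\bf Lemma 9.} {\it Let $1\le b<d$, $0\le k\le d$, $c\ge0$ and $h\ge1$ be integers, and put $\beta=b/d$. Let $Q$ be a random subset of $[d]$ that always has at most $b$ elements, and put $p_l=\Pr(l\in Q)$. Let $(J_z)$ be a finite family of subsets of $[k]$ that covers every element of $[k]$ at least $c$ times. Define
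$$
W=\sum_\phi\ \prod_z\Pr\bigl(\phi(J_z)\subseteq Q\bigr)\prod_{l\notin\phi([k])}p_l^{\,h},
$$
where the sum is over all injections $\phi:[k]\to[d]$.
\begin{itemize}
\item[{\rm(i)}] If $h>c$, then $W\le(\beta\e^{-\beta})^c(d)_k\beta^{d-k}$. If also $k\le b$, then $W\le(\beta\e^{-\beta})^cb^k$.
\item[{\rm(ii)}] If $k=c=1$, then $W\le b/2$.
\item[{\rm(iii)}] If $h=k=b+1$ and $c=b$, then $W\le0.61\,b!$.
\end{itemize}}

{\bf Proof.} Note that $\sum_lp_l\le b$.

(i) Fix $\phi$. Consider the family consisting of the sets $\phi(J_z)$ and of $c$ copies of $\{l\}$ for each $l\notin\phi([k])$. It covers every element of $[d]$ at least $c$ times. For a member $A$, put $y_A=\Pr(A\subseteq Q)$. Since $Q$ always misses an element, $\sum_A(1-y_A)\ge c$. Some $p_l$ is at most $\beta$, so at least $c$ members have $y_A\le\beta$. The function $y\e^{1-y}$ increases from $0$ to $1$ on $[0,1]$. Therefore
$$
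\prod_Ay_A=\exp\Bigl(-\sum_A(1-y_A)\Bigr)\prod_Ay_A\e^{1-y_A}\le\e^{-c}(\beta\e^{1-\beta})^c=(\beta\e^{-\beta})^c.
$$
The remaining factors in the term of $\phi$ have product at most $\prod_{l\notin\phi([k])}p_l$. By Maclaurin's inequality, these products sum to at most $k!\binom dk\beta^{d-k}$. This proves the first bound. If $k\le b$, then
$$
\frac{(d)_k\beta^{d-k}}{(b)_k}\le\prod_{i=1}^{d-b}\frac{(b+i)\beta}{b-k+i}\le\prod_{i=1}^{d-b}\frac b{b-k+i}\le\prod_{i=1}^k\frac b{b-k+i}=\frac{b^k}{(b)_k},
$$
because $b/(b-k+i)\ge1$ exactly when $i\le k$. The second bound follows.

(ii) Here $W\le d\prod_lp_l\le d\beta^d\le b(1-1/d)^{d-1}\le b/2$.

(iii) Put $j=d-2$. By (i),
$$
\frac W{b!}\le(j+1)\binom j{b-1}\beta^j\e^{-d\beta^2}.
$$
For $j=0$ the right side is $\e^{-1/2}<0.61$. For $j\ge1$ we use $\beta^j\e^{-d\beta^2}\le(j/(2\e d))^{j/2}$. This gives $2/\sqrt{6\e}<0.5$ for $j=1$, and $3/(2\e)<0.56$ for $j=2$. For $j\ge3$ we have $\binom j{b-1}\le\frac38\,2^j$ and $(j/d)^{j/2}\le\frac12$, so $W/b!\le\frac3{16}(j+1)(2/\e)^{j/2}$. The sequence $(j+1)(2/\e)^{j/2}$ is largest at $j=6$, where it is less than $3$. Thus $W/b!<9/16$. \hfill$\Box$

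\medskip
We now consider a sequence of triples $(F,H,G)$ of graphs of order $n\to\infty$, and we assert all statements for large $n$. We assume that $\Delta(F),\Delta(H)\le\Delta$, where $2\le\Delta=n^{o(1)}$, that $e(F)\ge1$ and $\delta(H)\ge1$, that $s=\delta(F)$ is constant, and that $G$ is extremal. Put $\tau=t(F,G)$. Call $G$ {\it local} if it is a spanning subgraph of $K_n(L)$ for some admissible $L$.

Let $\ell_i$ be the number of vertices of degree $i$ in $F$, and put $g(p)=\frac1n\sum_i\ell_ip^i$. Since $K_{n-1}\cup K_1$ is $H$-free, $\tau\ge\ell_0/n$. For $p=n^{-1/2+o(1)}$, the terms of $g(p)$ with $i\ge s+3$ sum to $o(p^s/n)$. Hence
\begin{equation}\label{g}
g(p)=n^{o(1)}g(n^{-1/2})\qquad\text{whenever }p=n^{-1/2+o(1)}.
\end{equation}

A {\it placement} at a vertex $v$ of the host graph is a pair $(x,\phi)$, where $x\in V(F)$ and $\phi$ is an injection from $N_F(x)$ to the neighborhood of $v$. We identify it with the event that $\pi(x)=v$ and $\pi$ extends $\phi$. This event has probability
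$$1/(n)_{\deg_F(x)+1}=(1+n^{-1+o(1)})\,n^{-1-\deg_F(x)}.$$
Every embedding belongs to exactly one placement at $v$. We need two conditional estimates.

First, let the host be $K_n(L)$, let $v$ be its apex, and let $\phi$ embed the link of $x$ in $L$. A non-edge of $L$ with both ends in the image of $\phi$ is not the image of an edge. Any other non-edge is the image of an edge with conditional probability at most $\Delta/(n-\Delta-2)$. Thus
\begin{equation}\label{lower}
\Pr(\pi\text{ is an embedding}\mid x,\phi)\ge1-\Delta|V(L)|^2/n.
\end{equation}

Second, let the host be $G$, let $u\ne v$, and suppose that $\ell_0<n^{2/3}$. Suppose that $u$ is not in the image of $\phi$, or that $\phi^{-1}(u)$ has a neighbor outside $N_F[x]$. Then
\begin{equation}\label{two}
\Pr(\pi\text{ is an embedding}\mid x,\phi)\le\deg_G(u)/n+O(n^{-1/3}).
\end{equation}
Indeed, $\pi^{-1}(u)$ has a neighbor outside $N_F[x]$, except with probability $O((\ell_0+\Delta^2)/n)$. The image of that neighbor is uniform among at least $n-\Delta-2$ vertices.

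In Lemmas 10--12 we also assume that
\begin{equation}\label{standing}
\tau\ge n^{-s-1-o(1)}.
\end{equation}
This implies that $m=e(\overline G)\le n^{1+o(1)}$. To see this, let $k=n-\ell_0$. A maximal matching of $F$ has at least $k/(2\Delta)$ edges, so $\tau\le\exp(-km/(6\Delta n^2))$ by Lemma 7. If $k>n/2$, then \eqref{standing} gives $m=O(\Delta n\log n)$. If $k\le n/2$, then $\tau\ge1-k/n\ge\e^{-2k/n}$ gives $m\le12\Delta n$.

Define $B$ as in Lemma 8, so that $|B|\le8\Delta m/n\le n^{o(1)}$. Put $D=\sqrt n+5\Delta\sqrt m=n^{1/2+o(1)}$. By Tur\'an's theorem,
\begin{equation}\label{clique}
\text{every set of at least $D/2$ vertices of $G$ contains a }K_{\Delta^2}.
\end{equation}
A vertex of $G$ is {\it low} if its degree is at most $D$. All low vertices lie in $B$. A {\it start} is an embedding $\psi$ of some $H[X]$ in $G$ such that $|X|\le n^{1/4}$, every low vertex lies in $\psi(X)$, and $N_H(x)\subseteq X$ whenever $\psi(x)\in B$. From now on, $v$ is a vertex of minimum degree in $G$.

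{\bf Lemma 10.} {\it {\rm(i)} There is no start, and $v$ is low.

{\rm(ii)} If $v$ is the only low vertex, then $G[N_G(v)\setminus B]$ is admissible. If $B=\{v\}$, then $G$ is local.

{\rm(iii)} If $\ell_0\ge n^{2/3}$, then $G$ is local.}

{\bf Proof.} (i) Suppose that $\psi$ is a start. We treat the vertices $w\in B\setminus\psi(X)$ one at a time. Choose $x\in V(H)$ at distance at least $3$ from the current set $X$. Map $x$ to $w$, and map $N_H(x)$ into a clique in $N_G(w)\setminus(B\cup\psi(X))$. Throughout, $|X|\le n^{1/4}+(\Delta+1)|B|$. Hence $x$ exists, and the clique exists by \eqref{clique} because $w$ is not low. At the end Lemma 8 shows that $G$ contains $H$, a contradiction. If $v$ were not low, the empty map would be a start.

(ii) Suppose that the link of $x$ embeds in $G[N_G(v)\setminus B]$. Mapping $x$ to $v$ then gives a start, which is impossible. If $B=\{v\}$, it follows that $G[N_G(v)]$ is admissible, and $G\subseteq K_n(G[N_G(v)])$.

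(iii) By (ii), we may suppose that there is $u\in B\setminus\{v\}$. Put $k=n-\ell_0>0$. Given that $\pi^{-1}(v)$ is isolated, $\pi^{-1}(u)$ has a neighbor with probability $k/(n-1)$. That neighbor is then mapped to a non-neighbor of $u$ with probability at least $1/(5\Delta)$. Since $\ell_0>5\Delta D$, we get
$$
\tau\le\frac{\ell_0}n\Bigl(1-\frac k{5\Delta(n-1)}\Bigr)+\frac kn\cdot\frac D{n-1}<\frac{\ell_0}n,
$$
a contradiction. \hfill$\Box$

The next lemma will settle cases (A) and (B).

{\bf Lemma 11.} {\it If $\tau\ge n^{-o(1)}g(n^{-1/2})$, then $G$ is local.}

{\bf Proof.} Suppose not. By Lemma 10, $\ell_0<n^{2/3}$ and there is $u\in B\setminus\{v\}$. By \eqref{g}, the placements at $v$ have total probability at most $(1+o(1))g(D/n)\le n^{o(1)}\tau$. Those in which the image of $\phi$ meets $B$ have total probability at most
$$(1+o(1))\frac{\Delta|B|}D\,g(D/n)\le n^{-1/2+o(1)}\tau.$$
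If there were a second low vertex, applying \eqref{two} to all other placements would give $\tau\le n^{-1/3+o(1)}\tau$. Hence $v$ is the only low vertex, and $L=G[N_G(v)\setminus B]$ is admissible.

Form $K=K_n(L)$ on the vertex set of $G$, with apex $v$. Since $K$ is $H$-free, $t(F,K)\le\tau$. An embedding in $G$ that uses no edge between $v$ and $B$ is an embedding in $K$, and it uses no non-edge of $G$ at $u$.

Let $U=V(G)\setminus N_K[v]$. Then $u\in U$, and every permutation of $U$ is an automorphism of $K$. Fix an embedding of $F$ in $K$. Of the vertices mapped to $U$, all but $\ell_0+\Delta(D+1)=o(n)$ have a neighbor mapped to $U$. Now apply a uniformly random permutation of $U$. With probability $1-o(1)$, the vertex $u$ receives a vertex that has such a neighbor. This neighbor then goes to a non-neighbor of $u$ in $G$ with probability at least $(1-o(1))/(4\Delta)$. So a proportion at least $1/(5\Delta)$ of the embeddings in $K$ use a non-edge of $G$ at $u$. Consequently
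$$
\tau\le n^{-1/2+o(1)}\tau+\Bigl(1-\frac1{5\Delta}\Bigr)t(F,K)<\tau,
$$
a contradiction. \hfill$\Box$

We turn to case (C). Suppose that
\begin{itemize}
\item[$(*)$] $H$ has a triangle-free vertex, $b=\delta^*(H)-1$ is a constant with $b\ge\max\{1,s\}$, and $F$ has an isolated vertex or is triangle-free with no component $K_2$.
\end{itemize}
Put
$$\Lambda(i)=\ell_s(i)_s\,n^{-s-1}+\ell_{s+1}(i)_{s+1}\,n^{-s-2},\qquad\Lambda=\Lambda(b)\ge\ell_sn^{-s-1}.$$
The edgeless graph on $b$ vertices is admissible, and the vertices of degree $s$ or $s+1$ in $F$ are triangle-free. Hence \eqref{lower} gives
\begin{equation}\label{Lam}
\tau\ge(1-n^{-1+o(1)})\Lambda.
\end{equation}
In particular, $(*)$ implies \eqref{standing}. The following lemma is the main step.

{\bf Lemma 12.} {\it If $(*)$ holds and $\delta(G)\le n^{o(1)}$, then $G$ is local.}

{\bf Proof.} Suppose not. By Lemma 10, $\ell_0<n^{2/3}$ and $B\ne\{v\}$. Put $d=\deg_G(v)$, so that $\Lambda(d)\le n^{o(1)}\Lambda$. Call $x\in V(F)$ {\it relevant} if it has degree $s$, or if it has degree $s+1$ and no neighbor of degree $s$. The placements $(x,\phi)$ at $v$ with $x$ not relevant have total probability at most
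$$(1+o(1))\bigl((d/n)^{s+2}+s\ell_sd^{s+1}n^{-s-2}\bigr)\le n^{-1+o(1)}\Lambda.$$

{\it Step 1: $v$ is the only low vertex, and $d>b$.} Let $u\ne v$ and $\alpha=\deg_G(u)/n$. Consider a placement with $x$ relevant to which \eqref{two} does not apply. Then $\phi^{-1}(u)$ has no neighbor outside $N_F[x]$, so it is a leaf, since $x$ is triangle-free. This is impossible if $s\ge2$. If $s=1$, then $x$ is also a leaf, because it is relevant, and this is excluded by $(*)$. So $s=0$ and $x$ is a leaf. In that case $\Lambda\ge2\ell_1/n^2$, and all such placements together have probability at most $\ell_1/(n)_2\le(1+O(1/n))\Lambda/2$. Applying \eqref{two} to the other placements, we obtain
$$
\tau\le\alpha\Lambda(d)+(1-\alpha)\Lambda/2+n^{-1/3+o(1)}\Lambda.
$$
If $u$ is low, this gives $\tau\le(1/2+o(1))\Lambda$. If $d\le b$, take $u\in B\setminus\{v\}$. Then $\alpha<1-1/(4\Delta)$, and so $\tau\le(1-1/(9\Delta))\Lambda$. Both conclusions contradict \eqref{Lam}.

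{\it Step 2: any $b+1$ neighbors of $v$ have fewer than $D$ common neighbors.} Suppose otherwise, and let $x_0$ be a triangle-free vertex of degree $b+1$ in $H$. Map $x_0$ to $v$, and map its neighbors to the given $b+1$ vertices. By \eqref{clique}, their common neighborhood contains a $K_{\Delta^2}$ outside $B$. Map the vertices at distance $2$ from $x_0$ into this clique. As $v$ is the only low vertex, we have a start, contrary to Lemma 10.

{\it Step 3: reduction to Lemma 9.} Identify $N_G(v)$ with $[d]$. Let $U$ be the set of vertices outside $N_G[v]$ that have at most $b$ neighbors in $[d]$. By Step 2, $U$ misses at most $d+1+d^{b+1}D=n^{1/2+o(1)}$ vertices of $G$. For a uniformly random $w\in U$, let $Q=N_G(w)\cap[d]$. Put $h=s+1$ if $\ell_s<n^{2/3}$, and $h=s$ otherwise. In both cases $h\ge1$.

Condition on a placement $(x,\phi)$ with $x$ relevant and of degree $k$. For each vertex $z$ at distance $2$ from $x$, let $J_z=N_F(z)\cap N_F(x)$. Reveal the preimages of the $d-k$ neighbors of $v$ outside the image of $\phi$. Except with probability at most $n^{-1/3+o(1)}$, these preimages have degree at least $h$ and are at distance at least $4$ from $x$ and from each other. Choose $h$ neighbors of each of them.

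The chosen neighbors and the vertices $z$ are distinct, there are at most $n^{o(1)}$ of them, and their images form a uniformly random injection into $V(G)\setminus N_G[v]$. These images can therefore be coupled with independent uniform elements of $U$, with failure probability at most $n^{-1/2+o(1)}$. In an embedding, the image of $z$ is adjacent to all of $\phi(J_z)$, and the images of the chosen neighbors of $\pi^{-1}(l)$ are adjacent to $l$. So the conditional probability of an embedding is at most
$$\prod_z\Pr\bigl(\phi(J_z)\subseteq Q\bigr)\prod_{l\notin\phi(N_F(x))}p_l^{\,h}+n^{-1/3+o(1)}.$$
Let $W_x$ be the sum in Lemma 9 for the family $(J_z)$. Summing over the placements gives
\begin{equation}\label{W}
\tau\le\sum_{x\text{ relevant}}W_x\,n^{-1-\deg_F(x)}+o(\Lambda).
\end{equation}

{\it Step 4: the right side of \eqref{W} is at most $(1-\eta)\Lambda$ for a constant $\eta>0$.} This will contradict \eqref{Lam}.

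Suppose first that $s=0$. Lemma 9(i) with $c=0$ gives $W_x\le\beta^d<1/2$ for an isolated vertex, and $W_x\le b$ for a leaf. Thus the sum is at most $\Lambda-\ell_0/(2n)$. This suffices, since $\Lambda\le(b+1)\ell_0/n$.

Now let $s\ge1$. If $h=s$, then the vertices of degree $s+1$ contribute at most $n^{-s-1+o(1)}=o(\Lambda)$, and we discard them. So each remaining $x$ has degree $k\le h$. Its neighbors have degree at least $\max\{k,2\}$, and $F$ is triangle-free. Hence the sets $J_z$ cover $N_F(x)$ at least $\max\{k-1,1\}$ times. If $k=1$, then $W_x\le b/2$ by Lemma 9(ii). If $2\le k\le b$, then Lemma 9(i) and the inequality $b^k/(b)_k\le k^k/k!$ give
$$W_x\le\e^{1-k}b^k\le\theta_k(b)_k,\qquad\text{where }\theta_k=\e^{1-k}k^k/k!.$$
The sequence $\theta_k$ is decreasing, with $\theta_1=1$, $\theta_2=2/\e$ and $\theta_3<0.61$. So the sum is at most $(2/\e+o(1))\Lambda$ unless $k=b+1$ occurs.

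It remains to treat $s=b$ and $h=b+1$. Here $\Lambda=\ell_b\,b!\,n^{-b-1}$. By Lemma 9(iii), the vertices of degree $b+1$ together contribute at most $0.61\,b!\,n^{-b-1}$. Let $x$ have degree $b$.

If $\ell_b=1$, then all neighbors of $x$ have degree at least $b+1$, and we may take $c=b$. This gives $W_x\le\e^{-b}b^b=\theta_b\,b!/\e<0.37\,b!$, and the sum is at most $0.98\Lambda$.

If $\ell_b\ge2$, we use $W_x<0.69\,b!$. For $b=1$ and for $b\ge3$ this was shown above. For $b=2$ we have $\beta\le2/3$, so Lemma 9(i) gives $W_x\le\frac83\e^{-2/3}<1.38$. The sum is therefore at most $(0.69\ell_b+0.61)\,b!\,n^{-b-1}\le0.995\Lambda$. \hfill$\Box$

We can now prove the main theorem.

{\bf Proof of Theorem 3.} Suppose that the theorem fails for some $a$. Letting $\varepsilon\to0$ and $n_0\to\infty$, we get a sequence of triples as above in which no $G$ is local. Pass to a subsequence on which $s$ is constant, one of (A), (B), (C) holds throughout, and, in case (C), $\delta^*(H)$ is constant.

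{\it Case} (A). Let $L$ be the Tur\'an graph with $r(H)-1$ parts and $\lfloor\sqrt n/\Delta\rfloor$ vertices. It is admissible, and each part has $n^{1/2-o(1)}$ vertices. The link of a vertex of degree $k\le s+2$ in $F$ has at least $n^{k/2-o(1)}$ embeddings in $L$. By \eqref{lower}, $\tau\ge n^{-o(1)}g(n^{-1/2})$. This implies \eqref{standing}, and Lemma 11 gives a contradiction.

{\it Case} (B). Here $g(n^{-1/2})\le\ell_0/n+\ell_1n^{-3/2}+1/n\le3\ell_0/n\le3\tau$, and Lemma 11 applies again.

{\it Case} (C). Now $(*)$ holds, and $\ell_0<n^{2/3}$ by Lemma 10. We claim that there are at most $3s+3$ low vertices. Suppose that $S$ is a set of $q=3s+4$ low vertices. For a $q$-set $X\subseteq V(F)$, join two of its members if their distance in $F$ is at most $2$, and call the components of this auxiliary graph {\it clusters}. Let $i_0$ clusters be isolated vertices of $F$, let $i_1$ be other single vertices, and let $i_2$ be larger. Then $i_0+i_1+2i_2\le q$.

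At most $n^{2i_0/3+i_1+i_2+o(1)}$ sets $X$ have these parameters, and each satisfies $\pi(X)=S$ with probability $O(n^{-q})$. The $i_1$ single vertices have distinct neighbors outside $X$, each of which must be mapped to a neighbor of a low vertex. This has conditional probability at most $n^{-i_1/2+o(1)}$. Since $2i_0/3+i_1/2+i_2\le2q/3$, we get $\tau\le n^{-q/3+o(1)}$. This contradicts \eqref{standing} and proves the claim.

Suppose that $\delta(G)>|B|+(3s+3)\Delta$. Assign to each low vertex a different one of the triangle-free vertices given by (C). The closed neighborhoods of these vertices induce a disjoint union of stars in $H$. We can embed the stars greedily, with their centers at the low vertices and their leaves outside $B$. This is a start, which is impossible. Hence $\delta(G)\le n^{o(1)}$, and Lemma 12 gives the final contradiction. \hfill$\Box$

{\bf Proof of Theorem 4.} Passing to subsequences, we may assume that $r$ is constant and that $e(F)=o(n)$ or $e(F)=\Theta(n)$. In the first case both sides lie between $(1+o(1))\ell_0/n$ and $1+o(1)$, so both tend to $1$. Let $e(F)=\Theta(n)$, and put
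$$f(p)=g(p)\exp\bigl(-e(F)p^2/(r-1)\bigr),\qquad M=\max_{0\le p\le1}f(p).$$
Then $M=\Omega(g(n^{-1/2}))$, and $g(yn^{-1/2})\le y^\Delta g(n^{-1/2})$ for $y\ge1$. Hence $M$ is attained at some $p_0=O(n^{-1/2})$.

Let $L$ have $d=O(\sqrt n)$ vertices and $m'$ non-edges, and put $\lambda=2e(F)m'/n^2=O(1)$. We claim that, given any placement at the apex of $K_n(L)$,
\begin{equation}\label{poisson}
\Pr(\pi\text{ is an embedding}\mid x,\phi)=\e^{-\lambda}+o(1).
\end{equation}
The link of $x$ has no edge. An edge leaving $N_F[x]$ is mapped to a non-edge with probability $O(d/n)$. Let $Z$ count the edges of $F-N_F[x]$ that are mapped to non-edges; there are $m'-O(d)$ available non-edges. Fix $i$. In the factorial moment $\mathbb E(Z)_i$, the $i$-tuples of disjoint edges contribute $\lambda^i+o(1)$. There are $O(n^q)$ tuples that form a graph with $q$ components and $w>2q$ vertices. Each of them is mapped to non-edges with probability $O(n^qd^{w-2q}/n^w)$, so together they contribute $o(1)$. Thus $\mathbb E(Z)_i=\lambda^i+o(1)$, and the Bonferroni inequalities (Brun's sieve, see [2]) give \eqref{poisson}.

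For the lower bound, let $L$ be the $(r-1)$-partite Tur\'an graph on $d=\lceil p_0n\rceil+\Delta$ vertices. It is admissible, $m'\le d^2/(2(r-1))$, and $(d)_k\ge(p_0n)^k$ for $k\le\Delta$. By \eqref{poisson}, $t(F,K_n(L))\ge(1-o(1))M$.

For the upper bound, Theorem 3(A) allows us to consider only $K_n(L)$ with $L$ admissible. Let $L$ have order $d$. We may assume that $d=O(\sqrt n)$ or $y=d/\sqrt n\to\infty$.

Suppose that $d=O(\sqrt n)$. The complete $r$-partite graph with parts of size $\Delta$ contains a link of $H$, so it is not a subgraph of $L$. The Erd\H{o}s--Stone theorem [5] gives $m'\ge d^2/(2(r-1))-o(n)$. By \eqref{poisson}, $t(F,K_n(L))\le(1+o(1))f(d/n)\le(1+o(1))M$.

Suppose that $y\to\infty$. Since $L$ is $K_\Delta$-free, it has $\Omega(d^2)$ non-edges, and $\Omega(d^2)$ of them avoid the image of any given $\phi$. Also $F-N_F[x]$ has a matching of size $\Omega(n)$. By Lemma 7,
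$$t(F,K_n(L))=O\bigl(y^\Delta g(n^{-1/2})\bigr)\,\e^{-\Omega(y^2)}=o(M).$$
This completes the proof. \hfill$\Box$

{\bf Proof of Theorem 5.} For small $\varepsilon$ and large $n$, condition (C) holds with $a=\delta$. The admissible graphs are exactly the graphs with at most $\delta-1$ vertices. By Theorem 3, every extremal graph is a spanning subgraph of the $H$-free graph $K_n(K_{\delta-1})$.

For uniqueness, it suffices to show that every edge of $K_n(K_{\delta-1})$ lies in a copy of the tree $F$. Let $x$ be a leaf of $F$ with neighbor $y$. An edge at the apex can be the image of $xy$. An edge of $K_{n-1}$ clearly lies in a copy if the tree has fewer than $n$ vertices. If the tree is spanning, map $x$ to the apex. When the given edge has an end adjacent to the apex, map $y$ to that end and another neighbor of $y$ to the other end. Otherwise map $y$ to a neighbor of the apex, and map an edge of $F-y$ onto the given edge. In each case, every extension to a bijection is an embedding. \hfill$\Box$

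{\bf Proof of Theorem 6.} (i) For $F=P_n$ we have $g(p)=(2p+(n-2)p^2)/n$ and $e(F)=n-1$. The maximum in Theorem 4 is $(1+o(1))(r(H)-1)/(\e n)$, and $\cN(P_n,K_n)=n!/2$.

(ii) We may assume that $b=\delta^*(H)-1\ge1$ is constant. Then $(*)$ holds with $s=1$, and \eqref{Lam} gives $\ex(n,P_n,H)\ge(1-o(1))\binom{b+1}2(n-2)!$. Counting separately the paths that end at the apex and those that pass through it, we have
\begin{equation}\label{count}
\cN(P_n,K_n(K_b))=\Bigl(b+\binom b2\Bigr)(n-2)!=\binom{b+1}2(n-2)!.
\end{equation}
Admissible graphs have at most $b$ vertices, so \eqref{count} is an upper bound whenever the extremal graph $G$ is local. It is attained if $\delta^*(H)=\delta$, since $K_b$ is then admissible.

Let $S$ be a set of $q\le3$ low vertices, all of degree at most $d'$. Split $\pi^{-1}(S)$ into clusters as in the proof of Theorem 3. A cluster has $O(n)$ possible positions on the path, and only $O(1)$ of them include an end of the path. In every other position, the vertex just before the cluster and the vertex just after it must be mapped to neighbors of vertices of $S$. These vertices are distinct for distinct clusters. Therefore
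\begin{equation}\label{paths}
\tau=O\bigl(n^{-q}(1+d'^2/n)^q\bigr).
\end{equation}
Since $\tau=\Omega(n^{-2})$ and $d'\le D$, there are at most two low vertices.

If $\delta(G)\le|B|+2\Delta$, then $G$ is local by Lemma 12, and we are done. So let $\delta(G)>|B|+2\Delta$. If $H$ had two triangle-free vertices at distance at least $4$, or if there were only one low vertex, the greedy embedding of stars would give a start. This proves the last two assertions of (ii). It remains to show that $\tau=O(n^{-2})$ when there are exactly two low vertices $v$ and $u$. Put $d'=\deg_G(u)\ge\deg_G(v)$. By \eqref{paths} we may assume that $d'\ge\sqrt n$.

Map a triangle-free vertex of $H$ to $v$, and its neighbors to a set $A\subseteq N_G(v)\setminus B$. If $N_G(u)\setminus(A\cup B)$ contained a $K_\Delta$, we could map a distant vertex of $H$ to $u$ and its neighbors into this clique, obtaining a start. Hence $N_G(u)$ spans $\Omega(d'^2)$ non-edges. In deriving \eqref{paths} for $S=\{u,v\}$ we revealed at most six vertices, and they meet only $O(d')$ of these non-edges. Applying Lemma 7 to the unrevealed vertices, we get
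$$\tau=O\bigl(n^{-2}(1+d'^2/n)^2\bigr)\,\e^{-\Omega(d'^2/n)}=O(n^{-2}).$$

(iii) Put $j=n-k$, and take $C$ large in terms of $\Delta$. By Theorem 3(B), an extremal graph is a spanning subgraph of $K_n(L)$ for some admissible $L$, and $t(F,K_n(L))\ge j/n$. Let $L$ have $d$ vertices and $m'$ non-edges.

Suppose that $m'\ge1$. Since $L$ is $K_\Delta$-free, $d\le d^2=O(m')$. Put $\lambda=km'/n^2$. Given a placement $(x,\phi)$ at the apex, $F-N_F[x]$ has a matching of size at least $k/3$. All $m'$ non-edges avoid the image of $\phi$ if $x$ is isolated, and at least $m'-2d$ do so otherwise. By Lemma 7, the conditional probability of an embedding is at most $\e^{-\lambda/9}$ in the first case and at most $2\e^{-\lambda/9}$ in the second. As $n/(jk)=1/j+1/k\le2/C$, we obtain
$$
t(F,K_n(L))\le\e^{-\lambda/9}\Bigl(\frac jn+O\Bigl(\frac d{n^2}+\frac{kd^2}{n^3}\Bigr)\Bigr)\le\frac jn\,\e^{-\lambda/9}\bigl(1+O(\lambda/C)\bigr)<\frac jn,
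$$
a contradiction. Hence $L$ is complete, and being admissible it has at most $\delta-1$ vertices. Every edge of $K_n(K_{\delta-1})$ lies in a copy of $P_k$, so this graph is the only extremal graph. \hfill$\Box$

\end{document}
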